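\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\BB}{{\mathbb{B}}}
\newcommand{\KK}{{\mathbb{K}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}[theorem]{Problem}
\newtheorem{subsec}[theorem]{}

\numberwithin{equation}{section}

\begin{document}

\title[K-theory of separated graph C*-algebras]{An elementary computation of the K-theory of separated graph C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


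\begin{abstract}
A short proof is given of the theorem of Ara and Goodearl which identifies
$K_0$ and $K_1$ of the C*-algebra of a finitely separated graph with the
cokernel and the kernel of an integer matrix. Only the defining relations and
the textbook properties of K-theory are used. No appeal is made to KK-theory,
to amalgamated free products, or to the K-theory of ordinary graph
C*-algebras. Graphs of any cardinality are treated directly, and both
isomorphisms are obtained explicitly.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sect:intro}

The C*-algebras $C^*(E,C)$ of separated graphs include the ordinary graph
C*-algebras, the full C*-algebras of free groups, and matrix algebras over the
algebras $U^{\text{nc}}_{m,n}$ of Brown and McClanahan. Ara and Goodearl
\cite[Theorem 5.2]{AG} determined their K-theory for all finitely separated
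graphs, and so settled a conjecture of McClanahan \cite{McCla}. Their result
amounts to an exact sequence
$$0\longrightarrow K_1(C^*(E,C))\longrightarrow \Z^{(C)}
\overset{\mu}{\longrightarrow} \Z^{(E^0)}\longrightarrow
K_0(C^*(E,C))\longrightarrow 0,$$
where $\mu$ is read off from the graph.

The proof in \cite{AG} reduces to finite graphs and proceeds by induction on
$|C|$. It rests on two substantial theorems: the computation for ordinary
graphs \cite[Theorem 3.2]{RS}, and Thomsen's exact sequence for amalgamated
free products \cite[Theorem 2.7]{Thomsen}, which comes from KK-theory and
absorption theorems. Simpler routes to that sequence were later found by Fima
and Germain \cite{FG}, who construct a KK-inverse from a reduced free product,
and by Hasegawa \cite{Has1, Has2}, who combines a KK-equivalence with
Cuntz-Pimsner algebras. All the proofs of the Ara-Goodearl theorem known to us
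pass through one of these results.

Here we prove the theorem from the defining relations. Fix a representation of
$C^*(E,C)$ in which the vertices have infinite rank, and twist it by one copy
of the generator of $K_1(C(\T))$ for each $X\in C$. This gives a homomorphism
$\Theta$ into an algebra with $K_0=0$ and $K_1=\Z^{(C)}$. A homotopy of
generators shows that, in K-theory, \emph{every homomorphism which kills the
classes of the vertices factors through $\Theta$}. We apply this to a
homomorphism which kills the subgroup generated by these classes and nothing
else. It follows at once that the vertices generate $K_0$ and that $K_1$ embeds
in $\Z^{(C)}$. Exactness at the two middle terms comes from conjugating by a
unitary at a single vertex.

Several of the ingredients are old. Deforming a homomorphism by multiplying
its generators by a path of unitaries goes back to Cuntz \cite{Cuntz81}.
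Comparison with a fixed representation is the method by which Cuntz and Krieger
\cite{CK} computed Ext; see also \cite{Brown, Tomf}. Our fixed representation
plays the part of the absorbing ones in \cite{Thomsen}. The closest relatives
of Lemma \ref{lem:homotopy} and Proposition \ref{prop:universal} occur in the
classification of homomorphisms out of ordinary graph algebras, by R\o rdam
\cite{Ror}, Corti\~nas and Montero \cite[Lemma 4.12]{CM}, and Bentmann and
Meyer \cite{BM}. In those papers the K-groups of the domain are known
beforehand; our point is that arguments of this kind suffice to compute them.
The algebra in Lemma \ref{lem:cone} is a C*-version of the cone constructions
of Karoubi and Wagoner (see \cite{Wag}). Finally, explicit descriptions of the
isomorphism for $K_1$ were obtained by other means in \cite{CET} for ordinary
graphs and by Ara and Exel \cite{AE} for separated ones.

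\begin{subsec}
{\bf Contents.} Notation is fixed in Subsection \ref{background}. Section
\ref{sect:based} deals with homomorphisms that agree with the fixed
representation on vertices. The homomorphism $\Theta$ is constructed in Section
\ref{sect:degree}, and the theorem is deduced in Section \ref{sect:K-theory}
(Theorem \ref{thm:main}). Two questions are recorded at the end.
\end{subsec}

\begin{subsec} \label{background}
{\bf Background definitions.} Let $E=(E^0,E^1,s,r)$ be a directed graph, of
arbitrary cardinality.

\begin{definition} \cite[Section 1]{AG}
Suppose that for each $v\in E^0$ we are given a partition $C_v$ of $s^{-1}(v)$
into nonempty finite sets, and put $C=\bigsqcup_v C_v$. Then $(E,C)$ is a
\emph{finitely separated graph}. Its C*-algebra $C^*(E,C)$ is universal for
mutually orthogonal projections $v\in E^0$ and elements $e\in E^1$ such that
$s(e)e=e=er(e)$ and
\begin{equation} \label{eq:rels}
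e^*f=\delta_{e,f}\,r(e)\quad (e,f\in X),\qquad\qquad \sum_{e\in X}ee^*=v
\end{equation}
for all $v\in E^0$ and $X\in C_v$.
\end{definition}

We fix such a pair $(E,C)$, write $A:=C^*(E,C)$, and let $A_0$ be the
C*-subalgebra generated by the vertices. The free abelian groups $\Z^{(C)}$ and
$\Z^{(E^0)}$ have bases $(\delta_X)$ and $(\delta_v)$, and we define
$$\mu\colon \Z^{(C)}\to\Z^{(E^0)},\qquad
\mu(\delta_X):=\delta_v-\sum_{e\in X}\delta_{r(e)}\qquad (X\in C_v).$$
This is the map denoted $1_C-A^t_{(E,C)}$ in \cite{AG}. For finite
$F\subseteq E^0$, put $1_F:=\sum_{v\in F}v$ and $A_F:=1_FA1_F$. The unital
algebras $A_F$ form a directed family with dense union in $A$.

Homomorphisms of C*-algebras are $*$-homomorphisms, tensor products are
minimal, and $D^+$ is $D$ with a new unit adjoined. From K-theory we use
homotopy invariance, stability, continuity, the natural six-term sequence of an
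extension, the K-groups of $\C$ and $C_0(\T\setminus\{1\})$, and the vanishing
of $K_*(B(H))$ for infinite-dimensional $H$; see \cite{Black, RLL}.

Matrices are padded with zeros when necessary. A \emph{partial unitary} over a
C*-algebra $R$ is a matrix $y$ over $R$ such that $y^*y=yy^*$ is a projection,
called the \emph{support} of $y$. It has a class
$[y]:=[y+1-yy^*]\in K_1(R)$, which is constant along continuous paths. Moreover,
\begin{equation} \label{eq:rules}
[y\oplus y']=[y]+[y'],\qquad [yy']=[y]+[y'],\qquad [tyt^*]=[y],
\end{equation}
where in the second formula $y$ and $y'$ have the same support, and in the
third $t$ is a partial isometry over $R$ with $t^*t\ge yy^*$.
\end{subsec}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Based homomorphisms}
\label{sect:based}

This section introduces the homomorphisms out of $A$ with which we work, and
proves one uniqueness result and one existence result for them.

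\begin{subsec} \label{prep}
{\bf Preparation.} Fix a Hilbert space $H$ of infinite dimension at least
$|E^0|+|E^1|$, and let $\BB$ and $\KK$ be the algebras of bounded and of
compact operators on $H$. Choose mutually orthogonal projections
$\theta(v)\in\BB$, for $v\in E^0$, all equivalent to $1$. For $X\in C_v$, write
$\theta(v)$ as an orthogonal sum of projections $q_e\sim 1$, $e\in X$, and
choose partial isometries $\theta(e)$ from $\theta(r(e))$ onto $q_e$. This
defines a representation $\theta\colon A\to\BB$. Since $K_*(\BB)=0$, we have
$\theta_*=0$.

In particular the vertices are nonzero, so $A_0=C_0(E^0)$. A projection $p$
over $A_0$ is determined up to equivalence over $A_0$ by its pointwise rank
$\rk(p)\in\Z^{(E^0)}$, and it is equivalent over $A_0$ to a diagonal matrix of
vertices.

For any C*-algebra $D$, set
$$D^\sharp:=D\otimes\KK+1\otimes\BB\subseteq D^+\otimes\BB .$$
We view $\BB$ as a unital subalgebra of $D^\sharp$, and so $\theta$ as a map
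into $D^\sharp$. The sequence $0\to D\otimes\KK\to D^\sharp\to\BB\to0$ is split
exact. Hence, for a rank one projection $f\in\KK$, the map
$j\colon D\to D^\sharp$, $a\mapsto a\otimes f$, induces an isomorphism in
K-theory. This isomorphism does not depend on $f$, and we use it to identify
$$K_*(D^\sharp)=K_*(D).$$
A homomorphism $\gamma\colon D\to D'$ induces a homomorphism
$\gamma^\sharp\colon D^\sharp\to (D')^\sharp$ which fixes $\BB$, and
$(\gamma^\sharp)_*=\gamma_*$.

Finally, let $\rho\colon A\to R$ be any homomorphism. Suppose that, for all
$v\in E^0$ and $X\in C_v$, we are given a unitary $w_X$ of $\rho(v)R\rho(v)$.
The assignments
$$v\longmapsto\rho(v),\qquad\qquad e\longmapsto w_X\rho(e)\quad (e\in X)$$
respect the defining relations of $A$. We call the resulting homomorphism the
\emph{twist} of $\rho$ by $(w_X)$.
\end{subsec}

\begin{definition}
A homomorphism $\psi\colon A\to D^\sharp$ is \emph{based} if it agrees with
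$\theta$ on $A_0$. A partial isometry $x$ over $A$ is \emph{admissible} if
$x^*x$ and $xx^*$ have entries in $A_0$. For such $\psi$ and $x$, the matrix
$\psi(x)\theta(x)^*$ is a partial unitary with support $\theta(xx^*)$, and we
put
$$\langle\psi,x\rangle:=[\psi(x)\theta(x)^*]\in K_1(D).$$
\end{definition}

The basic admissible elements are the rows $u_X:=(e)_{e\in X}$, for $X\in C_v$.
Indeed, \eqref{eq:rels} says that $u_X^*u_X=\bigoplus_{e\in X}r(e)$ and
$u_Xu_X^*=v$. Note that
$\langle\gamma^\sharp\psi,x\rangle=\gamma_*\langle\psi,x\rangle$ for every
homomorphism $\gamma\colon D\to D'$.

\begin{lemma} \label{lem:homotopy}
Let $\psi,\psi'\colon A\to D^\sharp$ be based homomorphisms such that
$\langle\psi,u_X\rangle=\langle\psi',u_X\rangle$ for all $X\in C$. Then
$\psi_*=\psi'_*$, and $\langle\psi,x\rangle=\langle\psi',x\rangle$ for every
admissible $x$.
\end{lemma}

\begin{proof}
Let $X\in C_v$ and $p:=\theta(v)$. Then $w_X:=\psi'(u_X)\psi(u_X)^*$ is a
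unitary of $pD^\sharp p$ with $w_X\psi(e)=\psi'(e)$ for $e\in X$, and
$[w_X]=\langle\psi',u_X\rangle-\langle\psi,u_X\rangle=0$. Choose an isometry
$t\in\BB$ with $tt^*=p$. The unitary $t^*w_Xt\in D^\sharp$ has trivial class,
so for some $n\ge1$ there is a path of unitaries from $1\oplus 1_n$ to
$t^*w_Xt\oplus 1_n$. Choose a row $t'$ over $\BB$ with $t'^*t'=1_n$ and
$t't'^*=p$. Conjugation by $t\oplus t'$ gives a path $w_X(\lambda)$,
$0\le\lambda\le1$, of unitaries of $M_2(pD^\sharp p)$ from $p\oplus p$ to
$w_X\oplus p$.

Let $\rho_\lambda\colon A\to M_2(D^\sharp)$ be the twist of $\psi\oplus\theta$
by $(w_X(\lambda))$. The map $\lambda\mapsto\rho_\lambda(a)$ is continuous when
$a$ is a generator, and hence for all $a\in A$. Thus $(\rho_\lambda)$ is a
homotopy from $\psi\oplus\theta$ to $\psi'\oplus\theta$, and $\psi_*=\psi'_*$.
The homotopy is constant on $A_0$, so for admissible $x$ the matrices
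$\rho_\lambda(x)\,(\theta\oplus\theta)(x)^*$ form a path of partial unitaries.
The classes of its endpoints are $\langle\psi,x\rangle$ and
$\langle\psi',x\rangle$.
\end{proof}

\begin{lemma} \label{lem:cone}
There are a C*-algebra $D$ and a based homomorphism $\psi\colon A\to D^\sharp$
such that $K_1(\psi)$ is injective and the kernel of $K_0(\psi)$ is the
subgroup generated by the classes $[v]$, $v\in E^0$.
\end{lemma}

\begin{proof}
Let $D:=A\otimes\KK+A_0\otimes\BB\subseteq A\otimes\BB$. It is a C*-algebra,
being the sum of a closed ideal and a C*-subalgebra. Multiplying by an
approximate unit of $\KK$, we see that the two summands intersect in
$A_0\otimes\KK$. Hence there is a commutative diagram with exact rows:
$$\begin{CD}
0 @>>> A_0\otimes\KK @>>> A_0\otimes\BB @>>> Q @>>> 0\\
@. @VVV @VVV @| @.\\
0 @>>> A\otimes\KK @>>> D @>>> Q @>>> 0
\end{CD}$$
Since $A_0\otimes\BB$ is a direct sum of copies of $\BB$, its K-theory
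vanishes, and the boundary maps of the top row are isomorphisms. By naturality,
the boundary map of the bottom row into $K_i(A\otimes\KK)$ has the same image
as $K_i(A_0\otimes\KK)\to K_i(A\otimes\KK)$. Therefore, if
$\phi\colon A\to D$ is the map $a\mapsto a\otimes f$, the sequence
$$K_i(A_0)\longrightarrow K_i(A)\overset{\phi_*}{\longrightarrow}K_i(D)$$
is exact for $i=0,1$. As $K_1(A_0)=0$ and $K_0(A_0)$ is generated by the
vertices, it remains to find a based $\psi$ with $\psi_*=\phi_*$.

Put $\rho:=j\phi\oplus\theta\colon A\to M_2(D^\sharp)$, so that
$\rho_*=\phi_*$. For $v\in E^0$ we have $[j\phi(v)]=0$, whence
$j\phi(v)\oplus1_n\sim1_n$ for some $n\ge1$. Since $1_n\sim\theta(v)$, there is
a row $t_v$ over $D^\sharp$ with $t_v^*t_v=\rho(v)$ and $t_vt_v^*=\theta(v)$.
For finite $F\subseteq E^0$, the sum $t_F:=\sum_{v\in F}t_v$ is a partial
isometry with initial projection $\rho(1_F)$. The homomorphisms
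$a\mapsto t_F\rho(a)t_F^*$ on the algebras $A_F$ are compatible, and they
extend to a based homomorphism $\psi$ on $A$. The maps $\psi$ and $\rho$ are
conjugate on each $A_F$, so $\psi_*=\rho_*$ by continuity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The universal twist}
\label{sect:degree}

We next construct one based homomorphism which accounts for all the others.

For each vertex $v$, fix a rank one projection $f_v\le\theta(v)$. Given a
C*-algebra $D$ and a unitary $y\in 1+D$, set
$$y^{(v)}:=1+(y-1)\otimes f_v\in D^\sharp .$$
This unitary commutes with $\theta(A_0)$, and
\begin{equation} \label{eq:local}
[y^{(v)}\theta(v)]=[y],\qquad\qquad y^{(v)}\theta(v')=\theta(v')\quad (v'\ne v).
\end{equation}

Let $z$ be the identity function on $\T$, and identify
$K_1(C_0(\T\setminus\{1\}))$ with $\Z$ so that $[z]=1$. Let
$S:=\bigoplus_{X\in C}C_0(\T\setminus\{1\})$, and let $z_X\in1+S$ be the
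unitary such that $z_X-1$ is the copy of $z-1$ in the summand indexed by $X$.
Then $K_0(S)=0$ and $K_1(S)=\Z^{(C)}$, with $[z_X]=\delta_X$.

\begin{definition}
The \emph{universal twist} $\Theta\colon A\to S^\sharp$ is the twist of
$\theta$ by the elements $z_X^{(v)}\theta(v)$, for $v\in E^0$ and $X\in C_v$.
The \emph{degree} of an admissible partial isometry $x$ is
$$d(x):=\langle\Theta,x\rangle\in\Z^{(C)} .$$
\end{definition}

From \eqref{eq:local} and \eqref{eq:rules} we get
\begin{equation} \label{eq:degree}
d(u_X)=\delta_X,\qquad d(x\oplus x')=d(x)+d(x'),\qquad d(x^*)=-d(x).
\end{equation}
For the last formula, note that $\theta(x)$ conjugates $\Theta(x)^*\theta(x)$
to the adjoint of $\Theta(x)\theta(x)^*$.

\begin{proposition} \label{prop:universal}
Let $\psi\colon A\to D^\sharp$ be a based homomorphism. Then $K_0(\psi)=0$, and
for every admissible $x$ we have
\begin{equation} \label{eq:formula}
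\langle\psi,x\rangle=\sum_{X\in C}d(x)_X\,\langle\psi,u_X\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Represent each $\langle\psi,u_X\rangle\in K_1(D)$ by a unitary
$y_X\in1+M_{n_X}(D)$. Since $\dim H$ is infinite and at least $|C|$, the
algebras $M_{n_X}(\C)$ can be embedded as mutually orthogonal corners of $\KK$.
The $y_X-1$ then become mutually orthogonal normal elements of $D\otimes\KK$,
and functional calculus gives a homomorphism $\gamma\colon S\to D\otimes\KK$
with $\gamma(z_X-1)=y_X-1$. If $\kappa\colon D\to D\otimes\KK$ is the map
$a\mapsto a\otimes f$, then
$$\langle\gamma^\sharp\Theta,u_X\rangle=\gamma_*(\delta_X)
=\kappa_*\langle\psi,u_X\rangle=\langle\kappa^\sharp\psi,u_X\rangle
\qquad (X\in C).$$
Lemma \ref{lem:homotopy} now yields $\kappa_*\psi_*=\gamma_*\Theta_*$ and
$\kappa_*\langle\psi,x\rangle=\gamma_*(d(x))$. Recall that $\kappa_*$ is an
isomorphism. The first equation gives $K_0(\psi)=0$, because $K_0(S)=0$, and
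the second gives \eqref{eq:formula}.
\end{proof}

\begin{corollary} \label{cor:rank}
If $x$ is admissible, then $\mu(d(x))=\rk(xx^*)-\rk(x^*x)$.
\end{corollary}

\begin{proof}
Fix $v\in E^0$, and take $D:=C_0(\T\setminus\{1\})$ and
$g:=z^{(v)}\in D^\sharp$. We let $g$ multiply matrices entrywise. As $g$
commutes with $\theta(A_0)$, the homomorphism $\psi:=g\,\theta(\cdot)\,g^*$ is
based. For the same reason, if $p$ is a projection over $A_0$, then
$g\theta(p)$ is a partial unitary whose class depends only on the equivalence
class of $p$ over $A_0$. Replacing $p$ by a diagonal matrix of vertices and
using \eqref{eq:local}, we find that $[g\theta(p)]=\rk(p)_v$. Now
$$\psi(x)\theta(x)^*=g\theta(xx^*)\cdot
\theta(x)\bigl(g\theta(x^*x)\bigr)^*\theta(x)^*,$$
so $\langle\psi,x\rangle=\rk(xx^*)_v-\rk(x^*x)_v$ by \eqref{eq:rules}. In
particular, $\langle\psi,u_X\rangle=\mu(\delta_X)_v$. With these values,
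\eqref{eq:formula} is the $v$-th coordinate of the required identity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$K$-theory}
\label{sect:K-theory}

We can now prove the theorem of Ara and Goodearl. Put
$\partial:=K_1(\Theta)\colon K_1(A)\to\Z^{(C)}$, and define
$\iota\colon\Z^{(E^0)}\to K_0(A)$ by $\iota(\delta_v):=[v]$.

\begin{theorem} \label{thm:main}
{\rm (cf.~\cite[Theorem 5.2]{AG})} For every finitely separated graph $(E,C)$,
the sequence
$$0\longrightarrow K_1(C^*(E,C))\overset{\partial}{\longrightarrow}\Z^{(C)}
\overset{\mu}{\longrightarrow}\Z^{(E^0)}\overset{\iota}{\longrightarrow}
K_0(C^*(E,C))\longrightarrow0$$
is exact. Thus $K_1(C^*(E,C))\cong\ker\mu$, and there is an isomorphism
$K_0(C^*(E,C))\cong\coker\mu$ under which each $[v]$ corresponds to
$\delta_v+\im\mu$.
\end{theorem}

\begin{proof}
By continuity, every element of $K_1(A)$ is the class of a unitary matrix over
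some $A_F$, and hence of an admissible partial unitary. If $x$ is an admissible
partial unitary and $\psi$ is based, then
$\langle\psi,x\rangle=\psi_*[x]-\theta_*[x]=\psi_*[x]$. In particular,
$d(x)=\partial[x]$.

\smallskip

\noindent{\bf Exactness at the ends.} Take $\psi$ as in Lemma \ref{lem:cone}.
By Proposition \ref{prop:universal}, $K_0(\psi)=0$, so
$\im\iota=\ker K_0(\psi)=K_0(A)$. By \eqref{eq:formula}, the injective map
$K_1(\psi)$ factors through $\partial$, so $\partial$ is injective.

\smallskip

\noindent{\bf Exactness at $\Z^{(E^0)}$.} The partial isometries $u_X$ show
that $\iota\mu=0$. Write a given element of $\ker\iota$ as $\rk(p)-\rk(q)$,
where $p$ and $q$ are diagonal matrices of vertices. Then $[p]=[q]$ in
$K_0(A_F)$ for some finite $F$. After adding the same number of copies of $1_F$
to $p$ and to $q$, we may assume that $p=xx^*$ and $q=x^*x$ for a matrix $x$
over $A$. Corollary \ref{cor:rank} gives $\rk(p)-\rk(q)=\mu(d(x))$.

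\smallskip

\noindent{\bf Exactness at $\Z^{(C)}$.} Corollary \ref{cor:rank}, applied to
admissible partial unitaries, gives $\mu\partial=0$. Conversely, let
$c\in\ker\mu$. Let $x$ be the block diagonal sum of $c_X$ copies of $u_X$ for
each $X$ with $c_X>0$, and $-c_X$ copies of $u_X^*$ for each $X$ with $c_X<0$.
Then $d(x)=c$ by \eqref{eq:degree}, and so $\rk(xx^*)=\rk(x^*x)$ by Corollary
\ref{cor:rank}. Choose a matrix $t$ over $A_0$ with $tt^*=x^*x$ and
$t^*t=xx^*$. Then $xt$ is an admissible partial unitary. Since
$\Theta(t)=\theta(t)$, we have $\Theta(xt)\theta(xt)^*=\Theta(x)\theta(x)^*$,
and therefore $\partial[xt]=d(x)=c$.
\end{proof}

The last paragraph also exhibits the isomorphism $\ker\mu\to K_1(A)$: it is the
map $c\mapsto[xt]$ (cf.~\cite{AE, CET}).

\begin{example}
For $1\le m\le n$, let $E$ have two vertices $v$, $w$ and $n+m$ edges from $v$
to $w$, separated into one set of size $n$ and one of size $m$. Then
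$C^*(E,C)\cong M_{n+1}(U^{\text{nc}}_{m,n})$ \cite[Example 4.5]{AG}, and $\mu$
sends the two basis vectors to $\delta_v-n\delta_w$ and $\delta_v-m\delta_w$.
Hence $K_0(U^{\text{nc}}_{m,n})\cong\Z/(n-m)\Z$, while
$K_1(U^{\text{nc}}_{m,n})$ is $\Z$ if $m=n$ and $0$ otherwise. This is the
application to McClanahan's conjecture made in \cite{AG}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problems}
\label{sect:problems}

We close with two questions about the reach of the method.

\begin{openproblem}
Twisting depends on the universal property of $C^*(E,C)$. The reduced algebra
of \cite{AG} is at present handled through the KK-equivalence between full and
reduced amalgamated free products \cite{FG, Has1}. Is there an equally
elementary computation of its K-theory?
\end{openproblem}

\begin{openproblem}
Adding $\theta$ to a homomorphism discards the information about projections
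which is not visible in $K_0$. Can the argument be refined so as to bear on the
monoid of projections over $C^*(E,C)$, the subject of \cite[Problem 7.6]{AG}?
\end{openproblem}

\end{document}
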